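\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{question}[subsubsection]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[A growth dichotomy for local fields]{A growth dichotomy for the asymptotic theory of $p$-adic fields and for expansions of $\F_q(\!(t)\!)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in any decidable expansion of $\F_q(\!(t)\!)$, each member of a definable family is either finite of bounded size or has closure of Hausdorff dimension bounded away from zero. We prove the analogue for finite extensions of $\Q_p$, in an arbitrary language: if the asymptotic theory is decidable, then the number of residue classes met by a definable set is either bounded or grows exponentially, up to the level of $p$. In particular, the theory of all finite extensions of $\Q_p$ is undecidable with a predicate for the roots of unity, and $\F_q(\!(t)\!)$ is undecidable with a predicate for any infinite discrete set.
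\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a prime $p$. Derakhshan-Macintyre asked whether the theory of all finite extensions of $\Q_p$ is decidable, in the language of rings or in some suitable expansion (see Problem 6.2 \cite{Der}). Kartas \cite{Kar1} showed that with a cross-section the \textit{asymptotic} theory, i.e., the set of sentences which fail in only finitely many of these fields, is undecidable.

His proof goes through positive characteristic. The field $\F_q(\!(t)\!)$ with a predicate for the powers of $t$ is undecidable, by Ax and Becker-Denef-Lipshitz \cite{BDL}, and even existentially undecidable, by Pheidas \cite{Phe}. The most general result of this kind known to us is due to Gitin \cite{Git}, who replaces $t$ by any element of positive valuation. These arguments use the algebraic structure of the added set, in particular its stability under Frobenius.

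We show that no algebraic structure is needed. \textit{Every} set which is large but grows slowly leads to undecidability. For a local field $K$ with uniformizer $\pi$ and a set $X\subseteq \Oo_K^d$, let $\nu_X(n)$ be the number of classes modulo $\pi^n$ which meet $X$. A theory is \textit{hereditarily undecidable} if it and all its subtheories are undecidable. Below, $L$ is any recursive language containing the language of rings.

\begin{Main}\label{A}
Let $\CC$ be an infinite family of $L$-structures, each expanding a finite extension of $\Q_p$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] The asymptotic theory of $\CC$ is hereditarily undecidable. In particular, the common theory of $\CC$ is undecidable.
\item[(ii)] For every $L$-formula $\phi(x_1,\dots,x_d;\bar y)$ there is an integer $k$, and for every power $q$ of $p$ an integer $C$, with the following property. If $K\in\CC$ has residue field $\F_q$ and ramification index $e$, and $X=\phi(K;\bar b)\cap\Oo_K^d$ for some $\bar b$, then
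$$\nu_X(m)\geq k\ \Longrightarrow\ \nu_X(n)\geq 2^{n/C}\qquad\text{whenever } Cm\leq n\leq e.$$
\end{enumerate}
\end{Main}

In positive characteristic, a single field suffices. Hausdorff dimension is taken with respect to $|x|=q^{-v(x)}$.

\begin{Main}\label{B}
Let $K$ be an $L$-structure expanding $\F_q(\!(t)\!)$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\mathrm{Th}(K)$ is hereditarily undecidable.
\item[(ii)] For every $L$-formula $\phi(x_1,\dots,x_d;\bar y)$ there is an integer $C$ such that each set $\phi(K;\bar b)\subseteq K^d$ either has at most $C$ elements or has closure of Hausdorff dimension at least $1/C$.
\end{enumerate}
\end{Main}

Theorem \ref{B} is in the spirit of the dimension dichotomies for expansions of the real field \cite{FHM}, \cite{HM}. However, its literal analogue fails in characteristic zero, since $(\Q_p,p^{\Z})$ and $(\mathbb{R},2^{\Z})$ are decidable \cite{AK}, \cite{vdD1}. Here are some applications.

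\begin{MainCor}\label{C}
The asymptotic theory of each of the following families is hereditarily undecidable:
\begin{enumerate}
\item[(a)] All finite extensions of $\Q_p$, with a predicate for the roots of unity. One may also restrict to the tamely ramified ones, or to the fields $\Q_p(\zeta_{p^r})$.
\item[(b)] All pairs $K_0\subseteq K$ of totally ramified finite extensions of $\Q_p$.
\item[(c)] Any family of finite extensions of $\Q_p$ with unbounded ramification, with a predicate for an arbitrary set containing exactly one element of each valuation.
\end{enumerate}
\end{MainCor}

Part (c) contains the case of a cross-section. In part (a), the added set involves no choices: it is finite, and definable without parameters in each individual field.

\begin{MainCor}\label{D}
The field $K=\F_q(\!(t)\!)$ becomes hereditarily undecidable when expanded by any one of the following:
\begin{enumerate}
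\item[(a)] An infinite discrete subset of $K^d$.
\item[(b)] An infinite subset of $K^d$ whose closure has Hausdorff dimension zero.
\item[(c)] An infinite finitely generated subgroup of $K^\times$, discrete or not.
\item[(d)] For $q=p$, the cyclotomic automorphism $t\mapsto (1+t)^a-1$, where $a\geq 2$ is an integer prime to $p$.
\end{enumerate}
\end{MainCor}

The two theorems are proved together, in the following steps:
\begin{enumerate}
\item Pass to the ring $\Oo_K/(p)$, in which the kernels of $\F_p$-linear forms are uniformly definable (see \S\ref{forms}).
\item Suppose that a set grows slowly over a suitable range of scales. Use five random linear forms to cut out of it $k$ prescribed points, to high precision (see \S\ref{isolating}).
\item Use one more linear form to define an arbitrary graph on these points (see \S\ref{edges}).
\item Show that a set with no such range of scales branches like a binary tree (see Section \ref{growthsec}).
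\end{enumerate}

The passage to $\Oo_K/(p)$ is taken from \cite{Kar1}. The definability in Step 1 is a truncated form of an observation in \cite{BDL} (see also \cite{Kar2}). Step 2 borrows the idea of isolating points by random linear conditions from Valiant-Vazirani \cite{VV}. Step 3 is akin to Duret's proof of the independence property for pseudofinite fields \cite{Dur}. Deducing undecidability from definable finite sets of unbounded size goes back to J. Robinson and Henson, for rings of algebraic integers (see \cite{vdD2}).

We do not settle the question of Derakhshan-Macintyre in the pure language of rings, nor the decidability of the field $\F_q(\!(t)\!)$. For these problems our theorems give a necessary condition for a positive answer (see \S\ref{rings}).

\section{Preliminaries}

\subsection{Coding graphs}
By a \textit{graph} we mean a nonempty set with an arbitrary binary relation.

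\begin{definition}
An \textit{$L$-scheme} is a triple of $L$-formulas
$$\Delta=(\partial(x;\bar w),\ \varepsilon(x,y;\bar w),\ \rho(x,y;\bar w)).$$
A tuple $\bar w$ in an $L$-structure $M$ is \textit{admissible} if $\partial$ defines a nonempty set, $\varepsilon$ defines an equivalence relation on it, and $\rho$ respects this equivalence relation. The quotient is then a graph, which is said to be \textit{coded} by $\Delta$ in $M$.
\end{definition}

\subsection{Hereditary undecidability}
Theories are deductively closed sets of sentences, and subtheories are taken in the same language.

\begin{fact}[Trakhtenbrot \cite{Tra}; see also \cite{BGG}]\label{trak}
In the language with one binary relation symbol, no recursive set of sentences contains every logically valid sentence and omits every sentence which fails in some finite graph.
\end{fact}

\begin{lem}\label{criterion}
Let $\Delta$ be an $L$-scheme.
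\begin{enumerate}
\item[(a)] If $\Delta$ codes every finite graph in $M$, then $\mathrm{Th}(M)$ is hereditarily undecidable.
\item[(b)] If $\Delta$ codes each finite graph in infinitely many members of $\CC$, then the asymptotic theory of $\CC$ is hereditarily undecidable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the theory in question. Given a sentence $\psi$ about graphs, let $\psi^*$ be the $L$-sentence saying that $\psi$ holds in the graph coded by every admissible tuple. The map $\psi\mapsto\psi^*$ is recursive. If $\psi$ is valid, then so is $\psi^*$. If $\psi$ fails in a finite graph, then $\psi^*\notin T$. For a decidable subtheory $T'\subseteq T$, the set $\{\psi:\psi^*\in T'\}$ would therefore contradict Fact \ref{trak}.
\end{proof}

\subsection{Residue rings}\label{residue}
For $1\leq e\leq\infty$, put $R_{q,e}=\F_q[\![t]\!]/(t^e)$, where $t^\infty=0$. For $D\subseteq R_{q,e}$ and an integer $n\leq e$, we again write $\nu_D(n)$ for the number of classes modulo $t^n$ which meet $D$. We view $(R_{q,e},D)$ as a structure for the language $L_P$ of rings with a unary predicate.

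Let $K$ be a local field with residue field $\F_q$, uniformizer $\pi$ and normalized valuation $v$. Put $e=v(p)$, so that $e=\infty$ in characteristic $p$. There is an isomorphism
$$\Oo_K/(p)\cong R_{q,e},\qquad \pi\mapsto t.$$
Indeed, in characteristic zero we have $\Oo_K=W(\F_q)[\pi]$, and the Eisenstein polynomial of $\pi$ reduces to $t^e$ modulo $p$. We fix such an isomorphism for each $K$.

The ring $\Oo_K$ is defined by the formula $\exists z\,(z^2+z=\pi x^2)$, by Hensel's lemma and a comparison of the parities of valuations. Hence $R_{q,e}$ is interpreted in $K$, with parameter $\pi$, by formulas which depend only on $p$.

\section{Linear algebra in truncated power series rings}

\subsection{Motivation}
There are $q^N$ linear forms $\F_q[t]/(t^N)\to\F_p$, and we shall see that a single formula defines all their kernels. On a linearly independent set, a linear form may take arbitrary values. To exploit this, we will need a definable way of turning distinct elements into linearly independent ones.

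\subsection{Definability of linear forms}\label{forms}
Let $\theta(x;a,\tau,w)$ be the formula
$$\exists u\,\exists u_1\dots\exists u_{p-1}\ \Big(ax=u^p-wu+\sum_{i=1}^{p-1}\tau^iu_i^p\Big).$$

\begin{lem}\label{linear}
Let $R=R_{q,e}$ and let $N\geq1$ be an integer with $N+p\leq e$. Let $\chi:R\to\F_p$ be an $\F_p$-linear form which vanishes on $t^NR$. Then $\theta(x;a,t,w)$ defines $\ker\chi$, for some $a,w\in R$.
\end{lem}

\begin{proof}
Write $y[j]$ for the coefficient of $t^j$ in $y$, with $y[j]=0$ for $j<0$. Choose $n$ with $N\leq pn<N+p$, so that $pn<e$. The pairing $(a,x)\mapsto\Tr_{\F_q/\F_p}((ax)[pn])$ is perfect on $R/(t^{pn+1})$. Hence there is $a\in R$ such that $\chi(x)=\Tr((ax)[pn])$ for all $x$. Put $w=t^{(p-1)n}$.

The sums $\sum_{i=1}^{p-1}t^iu_i^p$ are exactly the elements whose coefficients vanish in all degrees divisible by $p$. So, with $y=ax$, the formula $\theta(x;a,t,w)$ says that there is $u$ with
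\begin{equation}\label{rec}
y[pj]=u[j]^p-u[n+p(j-n)]\qquad\text{for } 0\leq pj<e.
\end{equation}
For $j=n$ this reads $y[pn]=u[n]^p-u[n]$, which is solvable if and only if $\chi(x)=0$.

The other equations can always be solved. For $j<n$ we have $n+p(j-n)<j$, so we find $u[0],\dots,u[n-1]$ in turn by taking $p$-th roots. For $j>n$ we have $n+p(j-n)>j$. We put $u[i]=0$ for all $i>n$ with $p\nmid i-n$, and use \eqref{rec} to define $u[n+p(j-n)]$ recursively.
\end{proof}

\subsection{Independence of partial fractions}
In this subsection $\Oo=\F_q[\![t]\!]$.

\begin{lem}\label{indep}
For every $h\geq1$ there is an integer $c(h)\geq1$, independent of $q$, with the following property. Let $X,T\subseteq\Oo$ have at most $h$ elements each. Then there is $z\in t\Oo$ such that
$$v\Big(\sum_{i=0}^r\frac{y_i}{1-zx_i}\Big)\leq v(y_0)+\sum_{i=1}^r v(x_0-x_i)+c(h)$$
for all $r\geq0$, all distinct $x_0,\dots,x_r\in X$ and all $y_0,\dots,y_r\in T$ with $y_0\neq0$.
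\end{lem}

\begin{proof}
For $f\in\Oo[Z]$, let $v(f)$ be the least valuation of a coefficient. The denominators above are units, so the left hand side equals $v(f(z))$, where
$$f(Z)=\sum_i y_i\prod_{j\neq i}(1-Zx_j).$$
The polynomial $\sum_i y_i\prod_{j\neq i}(Z-x_j)$ has the same coefficients in reverse order, and its value at $x_0$ is $y_0\prod_{i\geq1}(x_0-x_i)$. Thus $f\neq0$ and
$$v(f)\leq v(y_0)+\sum_{i\geq1}v(x_0-x_i).$$

Let $F$ be the product of the polynomials $t^{-v(f)}f$, over all choices of $r$, the $x_i$ and the $y_i$. Then $v(F)=0$ by Gauss' lemma, and $\deg F\leq d$ for some $d\geq1$ depending only on $h$. Apply Lagrange interpolation to $F$ at the points $t,t^2,\dots,t^{d+1}$. Differences of these points have valuation at most $d$, so
$$0=v(F)\geq\min_i v(F(t^i))-d^2.$$
Choose $z=t^i$ with $v(F(z))\leq d^2$. Every factor of $F$ takes an integral value at $z$, whence $v(f(z))\leq v(f)+d^2$ for every $f$. We may take $c(h)=d^2$.
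\end{proof}

\section{Coding finite graphs}

\subsection{Statement}
The next proposition applies to a set which has many classes at an early level $\delta$ and not too many at a much later level $N$. The set may go on branching between these two levels, and it is arbitrary beyond $N$.

\begin{prop}\label{coding}
There is an $L_P$-scheme $\Delta_0$, depending only on $p$, with the following property. Let $2\leq k\leq G$ and $\delta\geq c(p^G)$ be integers. Let $N$ be an even integer with $N\geq 8k^2\delta$ and $N+p\leq e$. Suppose that $D\subseteq R=R_{q,e}$ satisfies
$$\nu_D(\delta)\geq k,\qquad \nu_D(N)\leq G,\qquad \nu_D(N)\leq\nu_D(N/2)^4.$$
Then $\Delta_0$ codes in $(R,D)$ every graph with at most $k$ vertices.
\end{prop}

The proof occupies the rest of this section. We compute in $\Oo=\F_q[\![t]\!]$. Choose a set $X\subseteq\Oo$ of lifts of elements of $D$, one for each class modulo $t^N$ which meets $D$. Given a graph with at most $k$ vertices, identify its vertex set with a set $S\subseteq X$ whose elements are pairwise incongruent modulo $t^\delta$. Put $M=3k\delta$, so that $\delta\leq M\leq N$.

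\subsection{Isolating the vertices}\label{isolating}

\begin{lem}\label{isolate}
There are $z\in t\Oo$ and $\F_p$-linear forms $\chi_1,\dots,\chi_5$ on $\Oo/(t^N)$ such that the set
$$E=\Big\{x\in D:\ \chi_i\Big(\frac{y}{1-zx}\Big)=0\ \text{ for all } y\in D\text{ and } i=1,\dots,5\Big\}$$
has the same image in $\Oo/(t^M)$ as $S$.
\end{lem}

\begin{proof}
Let $T$ be the $\F_p$-span of $X$. Both $X$ and $T$ have at most $p^G$ elements. Choose $z$ for them by Lemma \ref{indep}, and consider the finite $\F_p$-vector space
$$V=\Oo\Big/\Big(t^N\Oo+\sum_{s\in S}\frac{1}{1-zs}\,T\Big).$$
For $x\in X$, let $V_x\subseteq V$ be the image of the linear map $T\to V$, $y\mapsto y/(1-zx)$. Clearly $V_s=0$ for $s\in S$.

Call $x\in X$ \textit{far} if $v(x-s)<M$ for all $s\in S$. Suppose that $x$ is far and that $y\in T$ has $v(y)<N/2$. For any $y_s\in T$, Lemma \ref{indep} gives
$$v\Big(\frac{y}{1-zx}+\sum_{s\in S}\frac{y_s}{1-zs}\Big)<\frac N2+kM+\delta\leq\frac N2+4k^2\delta\leq N.$$
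So the kernel of $T\to V_x$ is contained in $t^{N/2}\Oo$. It follows that $|V_x|\geq\nu_D(N/2)$.

Choose linear forms $\chi_1,\dots,\chi_5$ on $V$ independently and uniformly at random. They all vanish on $V_x$ with probability $|V_x|^{-5}$. The probability that this happens for some far $x$ is therefore at most
$$\nu_D(N)\cdot\nu_D(N/2)^{-5}\leq\nu_D(N/2)^{-1}\leq 1/k<1.$$
Fix a choice for which it happens for no far $x$.

The equations defining $E$ depend only on $x$ and $y$ modulo $t^N$, and they are linear in $y$. So an element of $D$ which is congruent to $x\in X$ modulo $t^N$ lies in $E$ if and only if all the $\chi_i$ vanish on $V_x$. This holds when $x\in S$ and fails when $x$ is far, as required.
\end{proof}

\subsection{Defining the edges}\label{edges}

\begin{lem}\label{pairs}
There are $z_1,z_2\in t\Oo$ such that the $|S|^2$ elements
$$\frac{1}{(1-z_1s)(1-z_2s')},\qquad (s,s')\in S^2,$$
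are linearly independent over $\F_p$ modulo $t^M$.
\end{lem}

\begin{proof}
Choose $z_2$ by Lemma \ref{indep} for the sets $S$ and $\F_p$. Let $T'$ be the $\F_p$-span of the elements $1/(1-z_2s')$, and choose $z_1$ by Lemma \ref{indep} for $S$ and $T'$. In both cases we can take $h=p^G$.

Let $(a_{ss'})$ be a nonzero matrix over $\F_p$, and put $y_s=\sum_{s'}a_{ss'}/(1-z_2s')\in T'$. If the row indexed by $s_0$ is nonzero, then $v(y_{s_0})\leq(k-1)\delta+\delta=k\delta$. Hence
$$v\Big(\sum_{s}\frac{y_s}{1-z_1s}\Big)\leq k\delta+(k-1)\delta+\delta<M.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{coding}]
By Lemma \ref{pairs}, there is a linear form $\chi_0$ on $\Oo/(t^M)$ which vanishes at $1/((1-z_1s)(1-z_2s'))$ if and only if $(s,s')$ is an edge. Take the set $E$ of Lemma \ref{isolate} as the domain, congruence modulo $t^M$ as the equivalence relation, and
$$\chi_0\Big(\frac{1}{(1-z_1x)(1-z_2y)}\Big)=0$$
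as the edge relation. The last condition depends only on $x$ and $y$ modulo $t^M$, and the quotient is the given graph.

By Lemma \ref{linear}, the kernels of $\chi_0,\dots,\chi_5$ are defined in $R$ by instances of $\theta$. The domain and the two relations are thus given by three fixed $L_P$-formulas. Their parameters are $t,t^M,z,z_1,z_2$ and a pair $(a,w)$ for each of the six forms.
\end{proof}

\section{Branching}\label{growthsec}

\subsection{Plan of action}
Let $R=R_{q,e}$. A \textit{ball of depth $r$} is a coset of $t^rR$, where $r\leq e$ is a nonnegative integer.

\begin{definition}
A \textit{piece} of $D\subseteq R$ is a set of the form $\{x\in R:a+t^rx\in D\setminus B'\}$, where $B'$ is a ball or is empty. We say that $D$ is \textit{$k$-universal} if every graph with at most $k$ vertices is coded by $\Delta_0$ in $(R,D')$, for some piece $D'$ of $D$.
\end{definition}

The pieces of $D$ form a single $L_P$-definable family. Our goal in this section is to show that if Proposition \ref{coding} applies to none of them, then $D$ grows exponentially.

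\begin{prop}\label{growth}
For every $k\geq2$ and every $q$, there is an integer $C$ with the following property. Let $1\leq e\leq\infty$. Suppose that $D\subseteq R_{q,e}$ is not $k$-universal and that $\nu_D(m)\geq k$. Then:
\begin{enumerate}
\item[(a)] $\nu_D(n)\geq2^{n/C}$ for every integer $n$ with $Cm\leq n\leq e$.
\item[(b)] If $e=\infty$, the closure of $D$ has Hausdorff dimension at least $1/C$.
\end{enumerate}
\end{prop}

\subsection{Clusters}
Fix $k\geq2$ and $D\subseteq R$, and put $Q=q(q+1)k$.

\begin{definition}
Let $\ell\leq e$ be an integer. A \textit{cluster of level $\ell$ and height at most $\delta$} is a set $A=B\setminus B'$ such that:
\begin{enumerate}
\item $B$ is a ball whose depth lies between $\ell-\delta$ and $\ell$.
\item $B'$ is empty or is a ball of depth at most $\ell$.
\item $k\leq\nu_{D\cap A}(\ell)\leq Q$.
\end{enumerate}
\end{definition}

Note that a cluster of level $\ell$ meets $D$ and is a union of balls of depth $\ell$.

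\begin{lem}\label{split}
Let $B$ be a ball of depth $r\leq\ell$. If $\nu_{D\cap B}(\ell)\geq k$, then $B$ contains a cluster of level $\ell$ and height at most $\ell-r$. If $\nu_{D\cap B}(\ell)\geq(q+1)k$, then it contains two disjoint such clusters.
\end{lem}

\begin{proof}
Call $\nu_{D\cap B_1}(\ell)$ the \textit{weight} of a ball $B_1$. For $j\geq2$, a minimal ball of weight at least $j$ has depth less than $\ell$. It is the union of $q$ balls of weight less than $j$, so its weight is less than $qj$. Taking $j=k$ proves the first claim.

For the second, let $B_1\subseteq B$ be minimal of weight at least $(q+1)k$, and let $B_2\subseteq B_1$ be minimal of weight at least $k$. Their weights are less than $Q$ and $qk$ respectively. So $B_2$ and $B_1\setminus B_2$ are clusters as required.
\end{proof}

\begin{lem}\label{spawn}
There are positive integers $J$ and $\delta_0$, depending only on $k$ and $q$, with the following property. Suppose that $D$ is not $k$-universal. Let $A$ be a cluster of level $\ell$ and height at most $2\delta$, where $\delta\geq\delta_0$ is an integer and $\ell+J\delta+p\leq e$. Then $A$ contains two disjoint clusters of level at most $\ell+J\delta$ and height at most $\delta$.
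\end{lem}

\begin{proof}
Choose $i_0$ with $2^{i_0}\geq16k^2$. Since $4^i$ grows faster than $2^i$, we can choose $i_1>i_0$ with
$$k^{4^{i_1-i_0}}>Q^{2^{i_1}+1}.$$
Put $J=2^{i_1}$, $G=Q^{J+1}$ and $\delta_0=c(p^G)$.

Suppose that the conclusion fails for $A$. By Lemma \ref{split}, for $0\leq j<J$, every ball $B\subseteq A$ of depth $\ell+j\delta$ satisfies
$$\nu_{D\cap B}(\ell+(j+1)\delta)<(q+1)k\leq Q.$$
Since $A$ is a union of balls of depth $\ell$ and $\nu_{D\cap A}(\ell)\leq Q$, induction on $j$ gives $\nu_{D\cap A}(\ell+J\delta)\leq G$.

Write $A=(a+t^rR)\setminus B'$ with $\ell-2\delta\leq r\leq\ell$, and consider the piece $D'=\{x:a+t^rx\in D\setminus B'\}$. We have $\nu_{D'}(n)=\nu_{D\cap A}(r+n)$ whenever $r+n\leq e$. Therefore
$$\nu_{D'}(2\delta)\geq k\qquad\text{and}\qquad\nu_{D'}(J\delta)\leq G.$$
There is some $i$ with $i_0<i\leq i_1$ and $\nu_{D'}(2^i\delta)\leq\nu_{D'}(2^{i-1}\delta)^4$, for otherwise
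$$\nu_{D'}(J\delta)\geq\nu_{D'}(2^{i_0}\delta)^{4^{i_1-i_0}}\geq k^{4^{i_1-i_0}}>G.$$
Put $N=2^i\delta$. Then $N\geq8k^2\cdot2\delta$ and $N+p\leq e$. So Proposition \ref{coding} applies to $D'$, with $2\delta$ in place of $\delta$. This makes $D$ $k$-universal, a contradiction.
\end{proof}

\subsection{The binary tree}

\begin{proof}[Proof of Proposition \ref{growth}]
Put $H=J\delta_0$ and $\ell_0=3Hm$. Let $C$ be an integer with $C\geq8H+2p$ and $C\geq H\log_2q$. We may assume that $e\geq Cm$, since otherwise there is nothing to prove. In particular $\ell_0+p\leq e$.

We first find a cluster of small height. Let $u\geq0$ be least with $2^u\delta_0\geq m$, so that $2^u\delta_0\leq2\delta_0m$. By Lemma \ref{split}, there is a cluster of level $m$ and height at most $2^u\delta_0$. Apply Lemma \ref{spawn} successively with $\delta=2^{u-1}\delta_0,\dots,2\delta_0,\delta_0$, keeping one of the two clusters each time. This yields a cluster of height at most $\delta_0$ and level at most
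$$m+J2^u\delta_0\leq m+2Hm\leq\ell_0.$$

Call this cluster generation $0$, and apply Lemma \ref{spawn} repeatedly with $\delta=\delta_0$, now keeping both clusters. As long as $\ell_0+gH+p\leq e$, we obtain a generation $g$ consisting of $2^g$ disjoint clusters of level at most $\ell_0+gH$. Each cluster of generation $g-1$ contains exactly two of them.

(a) Let $g=\lfloor(n-p-\ell_0)/H\rfloor$. The clusters of generation $g$ meet $D$ and are unions of classes modulo $t^n$, so $\nu_D(n)\geq2^g$. Since $p+\ell_0+H\leq(4H+p)m\leq n/2$, we have $g\geq n/(2H)\geq n/C$.

(b) Put $\sigma=1/(H\log_2q)\geq1/C$. Suppose that the compact set $\overline D$ is covered by finitely many balls $B_i$, of depths $r_i\geq\ell_0$. Put $g_i=\lfloor(r_i-\ell_0)/H\rfloor$ and $g=\max_i g_i$. The ball $B_i$ meets at most one cluster of generation $g_i$, and hence at most $2^{g-g_i}$ clusters of generation $g$. All $2^g$ of the latter meet $D$, so
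$$1\leq\sum_i2^{-g_i}\leq2^{1+\ell_0/H}\sum_iq^{-\sigma r_i}=2^{1+\ell_0/H}\sum_i(\operatorname{diam}B_i)^\sigma.$$
Thus $\overline D$ has positive $\sigma$-dimensional Hausdorff measure.
\end{proof}

\section{Proof of the main Theorems}

\subsection{From rings to fields}
Let $\psi(x;\bar y)$ be an $L$-formula, where $x$ is a single field variable. If $K$ is an $L$-structure expanding a local field of residue characteristic $p$, a \textit{$\psi$-set} of $K$ is the image of some $\psi(K;\bar b)\cap\Oo_K$ in $\Oo_K/(p)\cong R_{q,e}$.

\begin{lem}\label{transfer}
Let $\CC$ be as in Theorem \ref{A} and $K$ as in Theorem \ref{B}.
\begin{enumerate}
\item[(a)] If for every $k$ some member of $\CC$ has a $k$-universal $\psi$-set, then the asymptotic theory of $\CC$ is hereditarily undecidable.
\item[(b)] If for every $k$ the structure $K$ has a $k$-universal $\psi$-set, then $\mathrm{Th}(K)$ is hereditarily undecidable.
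\end{enumerate}
\end{lem}

\begin{proof}
Compose $\Delta_0$ with the formula defining pieces, with $\psi$, and with the interpretation of \S\ref{residue}. This gives a single $L$-scheme, which codes every graph with at most $k$ vertices in any of our structures that has a $k$-universal $\psi$-set. Part (b) now follows from Lemma \ref{criterion}(a).

For (a), note that a $k$-universal subset of $R_{q,e}$ can exist only if $q^e\geq k$. So the members of $\CC$ given by the hypothesis, for all $k$ beyond any fixed bound, are infinite in number. Hence Lemma \ref{criterion}(b) applies.
\end{proof}

\subsection{Finite extensions of $\Q_p$}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that (i) fails, and let $\phi$ be given. For $1\leq i\leq d$, let $\psi_i$ be a formula which defines, with parameters $\bar b$ and $\pi$, the $i$-th projection of $X=\phi(K;\bar b)\cap\Oo_K^d$. By Lemma \ref{transfer}, there is $k_0\geq2$ such that no $\psi_i$-set of a member of $\CC$ is $k_0$-universal. Put $k=k_0^d$, and let $C$ be given by Proposition \ref{growth} for $k_0$ and $q$.

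If $\nu_X(m)\geq k$, then some projection $X_i$ of $X$ has $\nu_{X_i}(m)\geq k_0$. Reduction modulo $p$ does not change $\nu_{X_i}(n)$ for $n\leq e$. So Proposition \ref{growth}(a) gives $\nu_X(n)\geq\nu_{X_i}(n)\geq2^{n/C}$ whenever $Cm\leq n\leq e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For (a) and (b), we show that no constants $k$ and $C$ satisfy Theorem \ref{A}(ii).

(a) Let $X$ be the group of roots of unity of $K$. First let $K=\Q_p(\zeta_{p^r})$, with uniformizer $\zeta_{p^r}-1$. The image of $X$ in $R_{p,e}$ is $\F_p^\times\cdot(1+t)^{\Z}$. The order of $1+t$ modulo $t^n$ is the least power of $p$ which is at least $n$, so $n\leq\nu_X(n)\leq p^2n$ for $1\leq n\leq e$. Take $m=k$, then $n\geq Ck$ with $2^{n/C}>p^2n$, and then $r$ with $e\geq n$. This contradicts (ii).

Next fix $q>k$ and let $K$ be tamely ramified with residue field $\F_q$. Then $\nu_X(1)=q-1\geq k$, while $|X|\leq p(q-1)$ because $\zeta_{p^2}\notin K$. This contradicts (ii) for $n=e$ large.

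Finally, the asymptotic theory of all finite extensions is a subtheory of either of these two asymptotic theories.

(b) Let $X=\Oo_{K_0}$ and $s=[K:K_0]$, so that $\nu_X(sj)=p^j$ for all $j$. Choose the pair with $s>C\log_2p$ and $[K_0:\Q_p]\geq Ck$. For $m=sk$ and $n=Cm\leq e$, we get $\nu_X(m)\geq k$ but $\nu_X(n)=p^{Ck}<2^{sk}=2^{n/C}$.

(c) Here the residue fields may be large compared with $e$, so we use Proposition \ref{coding} directly. The elements of the predicate with valuation in $\{0,\dots,k-1\}$ form a set which is definable uniformly in $k$, with parameters $\pi$ and $\pi^k$. Its image $D$ in $R_{q,e}$ has $\nu_D(n)=k$ for $k\leq n\leq e$. Take $G=k$, $\delta=\max(k,c(p^k))$ and $N=8k^2\delta$. Then $D$ is $k$-universal as soon as $e\geq N+p$, and Lemma \ref{transfer}(a) applies.
\end{proof}

\subsection{Laurent series fields}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that (i) fails, and let $\phi$ be given. Consider the coordinate projections of the sets $(\lambda\cdot\phi(K;\bar b))\cap\Oo_K^d$, where $\lambda\in K^\times$. They form finitely many definable families. By Lemma \ref{transfer}, there is $k\geq2$ such that none of them is $k$-universal.

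Suppose that $Y=\phi(K;\bar b)$ has at least $k^d$ elements. Choose $\lambda$ such that $X=\lambda Y\cap\Oo_K^d$ has at least $k^d$ elements. Then some projection $X_i$ of $X$ has $\nu_{X_i}(m)\geq k$ for some $m$. By Proposition \ref{growth}(b), $\overline{X_i}$ has Hausdorff dimension at least $1/C$, where $C$ depends only on $k$ and $q$. By compactness, $\overline{X_i}$ is the projection of $\overline X$. Projections and dilations do not increase Hausdorff dimension, so $\overline Y$ has dimension at least $1/C$. It remains to enlarge $C$ so that $C\geq k^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
In each case we show that Theorem \ref{B}(ii) fails. For (b) this is immediate.

(a) Let $Y$ be infinite and discrete. Let $Y_r$ be the set of those $x\in Y\cap t^{-r}\Oo_K^d$ for which $Y\cap(x+t^r\Oo_K^d)=\{x\}$. These sets are uniformly definable, with parameters $t$ and $t^r$. They are finite, and their increasing union is $Y$. So their sizes are unbounded.

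(c) Let $\Gamma\subseteq K^\times$ be infinite and generated by $r$ elements. The set $X=\Gamma\cap\Oo_K$ is infinite, since it contains $g$ or $g^{-1}$ for every $g\in\Gamma$. The group $\Gamma\cap\Oo_K^\times$ is generated by at most $r$ elements, and $(\Oo_K/(t^n))^\times$ has exponent at most $qpn$. Counting each valuation separately gives $\nu_X(n)\leq1+n(qpn)^r$. So $\overline X$ has Hausdorff dimension zero.

(d) Let $\gamma$ be the automorphism. It has infinite order. A nonconstant element fixed by $\gamma$ would generate a closed subfield of finite index fixed by $\gamma$, which is impossible. So the fixed field of $\gamma$ is $\F_p$.

The definable group $X=\{x\in1+t\Oo_K:\gamma(x)=x^a\}$ contains $1+t$, so it is infinite. Let $x\in X$. Taking logarithmic derivatives in $\gamma(x)=x^a$ shows that $(1+t)x'/x$ is fixed by $\gamma$, and hence equals some $j\in\{0,\dots,p-1\}$. Then $x(1+t)^{-j}$ has derivative zero, so it equals $x_1^p$ for some $x_1\in X$. Iterating, we see that $x$ lies in the closure of $(1+t)^{\Z}$. This closure has dimension zero, by the proof of (c).
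\end{proof}

\section{Final remarks}

\subsection{Sharpness}
The constant in Theorem \ref{B} must depend on the formula, since the definable set $K^{p^r}$ has Hausdorff dimension $p^{-r}$. The restriction $n\leq e$ in Theorem \ref{A} cannot be removed. Indeed, the unramified extensions of $\Q_p$, with the cross-section $n\mapsto p^n$, have a decidable asymptotic theory by Ax \cite{Ax}, although the powers of $p$ meet only $n+1$ classes modulo $p^n$.

Our coding uses a universal quantifier in Lemma \ref{isolate}. It therefore does not recover the existential undecidability results of \cite{Phe} and \cite{Git}, and we make no claim about the $\exists\forall$-fragment treated in \cite{Kar1}.

\subsection{The language of rings}\label{rings}
Both theorems apply to the pure language of rings. If the field $\F_q(\!(t)\!)$ is decidable, then it eliminates the quantifier $\exists^\infty$ and defines no infinite closed set of Hausdorff dimension zero. Likewise, a positive answer to the question of Derakhshan-Macintyre forces a positive answer to the following counting problem.

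\begin{question}
Let $\phi(x;\bar y)$ be a formula in the language of rings. Are there $k$ and $C$ such that, for every $e$ and every set $D\subseteq\F_p[t]/(t^e)$ defined by an instance of $\phi$, the inequality $\nu_D(m)\geq k$ implies $\nu_D(n)\geq2^{n/C}$ for all $n$ with $Cm\leq n\leq e$?
\end{question}

We do not know the answer, even for existential formulas. By Theorem \ref{A}, a single formula for which it is negative would make the theory of all finite extensions of $\Q_p$ undecidable in the language of rings.

\begin{thebibliography}{vdD88}

\bibitem[Ax68]{Ax} J. Ax, \textit{The elementary theory of finite fields}, Ann. of Math. 88 (1968), 239--271.

\bibitem[AK66]{AK} J. Ax and S. Kochen, \textit{Diophantine problems over local fields: III. Decidable fields}, Ann. of Math. 83 (1966), 437--456.

\bibitem[BDL80]{BDL} J. Becker, J. Denef and L. Lipshitz, \textit{Further remarks on the elementary theory of formal power series rings}, in: Model Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980.

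\bibitem[BGG97]{BGG} E. B\"orger, E. Gr\"adel and Y. Gurevich, \textit{The Classical Decision Problem}, Springer, 1997.

\bibitem[Der20]{Der} J. Derakhshan, \textit{Model theory of adeles and number theory}, arXiv:2007.09237.

\bibitem[vdD85]{vdD1} L. van den Dries, \textit{The field of reals with a predicate for the powers of two}, Manuscripta Math. 54 (1985), 187--195.

\bibitem[vdD88]{vdD2} L. van den Dries, \textit{Elimination theory for the ring of algebraic integers}, J. Reine Angew. Math. 388 (1988), 189--205.

\bibitem[Dur80]{Dur} J.-L. Duret, \textit{Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, in: Model Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980.

\bibitem[FHM13]{FHM} A. Fornasiero, P. Hieronymi and C. Miller, \textit{A dichotomy for expansions of the real field}, Proc. Amer. Math. Soc. 141 (2013), 697--698.

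\bibitem[Git24]{Git} L. Gitin, \textit{Undecidability of expansions of Laurent series fields by cyclic discrete subgroups}, arXiv:2408.13900.

\bibitem[HM20]{HM} P. Hieronymi and C. Miller, \textit{Metric dimensions and tameness in expansions of the real field}, Trans. Amer. Math. Soc. 373 (2020), 849--874.

\bibitem[Kar21]{Kar1} K. Kartas, \textit{An undecidability result for the asymptotic theory of $p$-adic fields}, arXiv:2105.03771.

\bibitem[Kar22]{Kar2} K. Kartas, \textit{Valued fields with a total residue map}, arXiv:2203.02374.

\bibitem[Phe87]{Phe} T. Pheidas, \textit{An undecidability result for power series rings of positive characteristic}, Proc. Amer. Math. Soc. 99 (1987), 364--366.

\bibitem[Tra53]{Tra} B. A. Trakhtenbrot, \textit{On recursive separability}, Dokl. Akad. Nauk SSSR 88 (1953), 953--956.

\bibitem[VV86]{VV} L. G. Valiant and V. V. Vazirani, \textit{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci. 47 (1986), 85--93.

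\end{thebibliography}
\end{document}
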